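\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\rad}{\operatorname{rad}}

\title[Radicals of Biduals]{A short proof that the two Arens products can give different radicals for a Beurling algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
White recently found a weight $\omega$ on the free group $\F_3$ for which the Jacobson radical of $\ell^1(\F_3,\omega)^{**}$ depends on the choice of Arens product. We give a short proof that such a weight exists, using an action of $\F_3$ on the integers. Our weight is symmetric, which settles a case that White left open. We also give a short proof of his theorem for his original weight and radical element.
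\end{abstract}

\maketitle

\section{Introduction}

The multiplication of a Banach algebra $\A$ has two natural extensions to $\A^{**}$, the Arens products $\Box$ and $\Diamond$. They are equal when $\A$ is an operator algebra, and unequal when $\A$ is the group algebra of an infinite group. Weighted group algebras, or Beurling algebras, display both kinds of behaviour, and their biduals are the subject of a memoir of Dales and Lau \cite{DL}. When the products are unequal one may still hope that they have the same Jacobson radical, and Dales and Lau asked about this in \cite[Chapter 14, Question 3]{DL}.

\begin{question}\label{Q}
Can $\rad(\A^{**},\Box)$ differ from $\rad(\A^{**},\Diamond)$ when $\A$ is a Beurling algebra?
\end{question}

The two radicals agree for commutative algebras \cite[Lemma 3.1]{W}, while \cite[Examples 6.2 and 6.3]{DL} show that they can differ for other kinds of Banach algebra. Question \ref{Q} was answered positively by White \cite[Theorem 6.5]{W}. He works with the weight $\exp(|\cdot|_X)$ on $\F_3$, where $X$ is an infinite generating set, and exhibits a weak*-limit of normalised point masses which is radical for $\Box$ but not for $\Diamond$. Most of his proof goes into evaluating $|\cdot|_X$, through a chain of twelve results that analyse the cancellations in shortest products of generators. His weight is not symmetric, and he leaves the symmetric case of the question open.

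In this article we remove the need for that analysis. We let $\F_3$ act on $\Z$ and measure a group element by the furthest that it moves an integer. The required lengths can then be read off by following a single point, and the resulting weight is symmetric. This alone answers Question \ref{Q} on $\F_3$, with a radical element of the same kind as White's. So as to recover his theorem exactly as he states it, we also treat his own weight, for which we replace the cancellation arguments by a count of marked letters. In both cases the radical element for $\Box$ is itself not quasi-nilpotent for $\Diamond$, so the auxiliary second functional of \cite{W} is not needed.

Our proof uses no result of \cite{W}, but it owes its Banach algebra strategy to that paper: one shows that $\Phi\Box\A^{**}\Box\Phi=\{0\}$, and bounds $\Diamond$-powers from below by pairing them with the weight. The study of Arens products through repeated limits of $\omega(st)/(\omega(s)\omega(t))$ goes back to Craw and Young \cite{CY}. Maximal displacement is the usual length function on the wobbling group of $\Z$; see, for instance, \cite{JS}.

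Section 2 fixes notation. Section 3 states the two properties of a length function on which the proof rests, Section 4 verifies them, and Section 5 deduces the main result, Theorem \ref{main}. A reader who only wants an answer to Question \ref{Q} may omit Section \ref{sec:white}.

\section{Background and Notation}

\subsection{Groups and Length Functions}
Let $\F_3$ be the free group on $a,b,c$, and let $S=\{a^{\pm1},b^{\pm1},c^{\pm1}\}$. We identify elements of $\F_3$ with reduced words, and $|t|$ is the number of letters of $t$. Subwords always consist of consecutive letters.

A \textit{length function} on a group $G$ is a map $L\colon G\to[0,\infty)$ with $L(1)=0$ and $L(st)\leq L(s)+L(t)$ for all $s,t\in G$. It gives rise to the weight $\omega=\exp L$. We call $L$ and $\omega$ \textit{symmetric} if $L(t^{-1})=L(t)$ for all $t$. For example, if $S\subseteq X\subseteq\F_3$, then the least number $|t|_X$ of elements of $X$ with product $t$ is a length function, possibly not symmetric.

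\subsection{Banach Algebras}
The Beurling algebra $\A=\ell^1(G,\omega)$ consists of the functions $f\colon G\to\C$ with $\|f\|=\sum_t|f(t)|\omega(t)<\infty$, multiplied by convolution. The weight acts as a functional of norm one on $\A$ by $\langle f,\omega\rangle=\sum_t f(t)\omega(t)$. The \textit{normalised point masses} are the unit vectors $\widetilde\delta_t=\delta_t/\omega(t)$, and their absolutely convex hull is norm dense in the unit ball of $\A$.

We need the following standard facts; see \cite{DL} or \cite{P}. Each of $\Box$ and $\Diamond$ makes $\A^{**}$ a unital Banach algebra containing $\A$ as a subalgebra. For fixed $\Psi\in\A^{**}$ the maps $\Phi\mapsto\Phi\Box\Psi$ and $\Phi\mapsto\Psi\Diamond\Phi$ are weak*-continuous. The products agree when one factor lies in $\A$, so multiplication by an element of $\A$ is weak*-continuous on either side. Finally, the Jacobson radical of a unital Banach algebra is the largest left ideal all of whose elements $x$ are \textit{quasi-nilpotent}, meaning that $\|x^r\|^{1/r}\to0$.

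\section{Outline of the Proof}

We look for a length function $L$ on a group $G$, and a sequence $(g_n)_{n\geq2}$ in $G$ with $L(g_n)\to\infty$, such that:
\begin{enumerate}
\item[(A)] for each $j\geq2$ and $u\in G$, we have $L(g_jug_k)\leq L(u)+L(g_k)$ for all sufficiently large $k$;
\item[(B)] $L(g_{n_1}\cdots g_{n_r})=L(g_{n_1})+\cdots+L(g_{n_r})$ whenever $n_1>\cdots>n_r\geq2$.
\end{enumerate}
Thus a term of the sequence costs nothing when it stands to the left of a much later term, but costs its full length when the indices decrease.

The two Arens products take their limits in opposite orders, so that $\Box$ sees increasing indices and $\Diamond$ sees decreasing ones. If $\Phi$ is a weak*-accumulation point of $(\widetilde\delta_{g_n})$, then (A) will make $\Phi$ radical for $\Box$, and (B) will force every $\Diamond$-power of $\Phi$ to have norm one.

\section{Proof of the Key Length Results}

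\subsection{The Displacement Length}\label{sec:disp}
Let $\F_3$ act on $\Z$ on the left, with $a$ acting as $p\mapsto p+1$, with $b$ acting as the transposition of $0$ and $1$, and with $c$ acting trivially. Define
$$D(t)=\sup_{p\in\Z}|tp-p|\qquad(t\in\F_3).$$
Then $D(t)\leq|t|$, and $D$ is a symmetric length function. Since $a^iba^{-i}$ acts as the transposition of $i$ and $i+1$, every finitely supported permutation of $\Z$ is induced by an element of $\F_3$. We may therefore choose $g_n\in\F_3$ such that
$$g_np=\begin{cases}p+2\cdot3^n&\text{if }0\leq p<3^n,\\ p-3^n&\text{if }3^n\leq p<3^{n+1},\\ p&\text{otherwise.}\end{cases}$$
Note that $D(g_n)=2\cdot3^n$.

\begin{proposition}\label{disp}
The length function $D$ and the sequence $(g_n)$ satisfy {\rm(A)} and {\rm(B)}.
\end{proposition}

\begin{proof}
For (A), suppose that $3^k\geq D(u)+3^{j+1}$, and let $p\in\Z$. If $0\leq p<3^k$, then $ug_kp\geq2\cdot3^k-D(u)\geq3^{j+1}$. Hence $g_j$ fixes $ug_kp$, and $|g_jug_kp-p|\leq D(u)+D(g_k)$. Any other $p$ is moved at most $3^k$ by $g_k$, and as $D(g_j)\leq3^k$ we again have
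$$|g_jug_kp-p|\leq D(g_j)+D(u)+3^k\leq D(u)+D(g_k).$$

For (B), apply $g_{n_r},\ldots,g_{n_1}$ in turn to the point $0$. Since $\sum_{l>i}2\cdot3^{n_l}<3^{n_i}$, the point lies in $[0,3^{n_i})$ when $g_{n_i}$ is applied, and so advances by $D(g_{n_i})$. Therefore $D(g_{n_1}\cdots g_{n_r})\geq\sum_iD(g_{n_i})$, and subadditivity gives equality.
\end{proof}

\subsection{White's Word Length}\label{sec:white}
For $n\geq2$ put $N_n=5^{2n}$, $M_n=N_n/5$ and $h_n=a^{N_n}b^{N_n}$. The generating set $X$ of \cite{W} consists of $S$ together with the elements
$$x(v,j)=vb^{M_j}v^{-1}h_j\qquad(j\geq2,\ v\in\F_3,\ |v|\leq5^j).$$
Let $\theta\colon\F_3\to\Z$ be the homomorphism with $\theta(a)=\theta(b)=1$ and $\theta(c)=0$. We shall bound $|\cdot|_X$ from below by a function that increases by at most $1$ along each generator. White uses this familiar device with homomorphisms; we add to $-\theta$ a term adapted to the word being measured.

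Fix $n_1>\cdots>n_r\geq2$ and let $w=h_{n_1}\cdots h_{n_r}$. We call the factors $h_n$ the \textit{blocks} of $w$, and $a^{N_n}$ and $b^{N_n}$ the \textit{syllables} of $h_n$. Define the integers
$$m_n=N_n+\tfrac12(M_n+1),\qquad\text{so that}\qquad\tfrac{11}{10}N_n<m_n\leq\tfrac65N_n.$$
In each block $h_n$ of $w$ mark $m_n$ letters, avoiding the first $N_n/5$ and the last $N_n/5$ letters of both syllables. This is possible because $6N_n/5$ letters are available.

\begin{lemma}\label{marks}
Let $y$ be a subword of $w$, taken at a given position. If $y$ also occurs in the reduced word for $x(v,j)$, then $y$ contains at most $m_j$ marked letters.
\end{lemma}

\begin{proof}
Write $N=N_j$. We have $2|v|\leq2N/25$, so the reduced word for $vb^{M_j}v^{-1}$ has fewer than $N$ letters, at most $N/10$ of which are $a^{\pm1}$. Hence the reduced word for $x(v,j)$ is $za^pb^N$, where $|z|<N$, $0<p\leq11N/10$, and $z$ does not end in $a^{\pm1}$. It follows that $|y|<4N$, that $y$ does not contain $b^Na$, and that $|y|\leq m_j$ if $y$ is a power of one letter.

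Suppose that $y$ contains a marked letter of a block $h_n$ with $n>j$. This letter has at least $N_n/5\geq5N$ letters of its syllable on each side. So $y$ lies inside that syllable, and $|y|\leq m_j$.

Otherwise, every marked letter of $y$ lies either in the block $h_j$ (if $w$ has one) or in the final segment of $w$ formed by the blocks $h_n$ with $n<j$. That segment has length at most $2N\sum_{i\geq1}25^{-i}=N/12$. If $y$ misses the segment, then it has at most $m_j$ marked letters. If $y$ meets the segment, then it misses the first syllable of $h_j$, as it does not contain $b^Na$. It then has at most $N+N/12<m_j$ marked letters.
\end{proof}

\begin{proposition}\label{white}
We have $|h_{n_1}\cdots h_{n_r}|_X=\sum_{i=1}^r(M_{n_i}+1)$ whenever $n_1>\cdots>n_r\geq2$. The length function $|\cdot|_X$ and the sequence $(h_n)$ satisfy {\rm(A)} and {\rm(B)}.
\end{proposition}

\begin{proof}
The upper bound holds because $h_n=b^{-M_n}x(1,n)$. For the lower bound, let $\mu(t)$ be the number of marked letters in the longest common prefix of $t\in\F_3$ and $w$, and put
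$$F(t)=2\mu(t)-\theta(t).$$
We claim that $F(tx)\leq F(t)+1$ for all $t\in\F_3$ and $x\in X$.

If $\mu(tx)\leq\mu(t)$ this is clear, since $\theta\geq-1$ on $X$. If not, the longest common prefixes of $t$ and of $tx$ with $w$ are $q$ and $qy$, say, where $y$ contains $\mu(tx)-\mu(t)>0$ marked letters. Write $t=qs$ and $tx=qys'$ as reduced words. The word $s$ does not begin with the first letter of $y$, so $x=s^{-1}ys'$ is reduced, and $y$ is a subword of $x$. If $x\in S$, then $x=y\in\{a,b\}$ and $F(tx)-F(t)=2-1=1$. If $x=x(v,j)$, then Lemma \ref{marks} gives
$$F(tx)-F(t)\leq2m_j-(2N_j+M_j)=1.$$
This proves the claim. As $F(1)=0$, we conclude that
$$|w|_X\geq F(w)=\sum_{i=1}^r(2m_{n_i}-2N_{n_i})=\sum_{i=1}^r(M_{n_i}+1).$$

In particular $|h_n|_X=M_n+1$, and (B) follows. For (A) we use the same factorisation as \cite[Lemma 6.1]{W}. If $k>j$ and $5^k\geq|u|$, then $M_k>N_j$ and
$$h_juh_k=a^{N_j}\,(b^{-1})^{M_k-N_j}\,u\,x(u^{-1},k).$$
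Hence $|h_juh_k|_X\leq M_k+|u|_X+1=|u|_X+|h_k|_X$.
\end{proof}

\section{Proof of the Main Result}

Let $L$ be a length function on a group $G$, and let $(g_n)_{n\geq2}$ be any sequence in $G$ with $L(g_n)\to\infty$. Put $\omega=\exp L$, $\A=\ell^1(G,\omega)$ and $e_n=\widetilde\delta_{g_n}$. Let $\Phi\in\A^{**}$ be a weak*-accumulation point of $(e_n)$; one exists by the Banach--Alaoglu Theorem. Limits below are weak*-limits along a fixed subnet of $(e_n)$ that converges to $\Phi$.

\begin{proposition}\label{box}
If {\rm(A)} holds, then $\Phi\Box\Psi\Box\Phi=0$ for every $\Psi\in\A^{**}$.
\end{proposition}

\begin{proof}
Fix $j$, and consider the set
$$K=\{\Psi\in\A^{**}:\|e_j\Box\Psi\Box\Phi\|\leq1/\omega(g_j)\}.$$
It is absolutely convex and weak*-closed, because $\Psi\mapsto e_j\Box\Psi\Box\Phi$ is linear and weak*-continuous. For $u\in G$ and all large $k$, condition (A) gives
$$\|e_j*\widetilde\delta_u*e_k\|=\frac{\omega(g_jug_k)}{\omega(g_j)\omega(u)\omega(g_k)}\leq\frac1{\omega(g_j)},$$
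and taking the limit in $k$ shows that $\widetilde\delta_u\in K$. So $K$ contains the unit ball of $\A$ and hence, by Goldstine's Theorem, that of $\A^{**}$. Since $\omega(g_j)\to\infty$, we obtain $\Phi\Box\Psi\Box\Phi=\lim_je_j\Box\Psi\Box\Phi=0$ for every $\Psi$.
\end{proof}

\begin{proposition}\label{diamond}
If {\rm(B)} holds, then $\|\Phi^{\Diamond r}\|=1$ for every $r\in\N$.
\end{proposition}

\begin{proof}
By the continuity properties of $\Diamond$ and induction on $r$,
$$\Phi^{\Diamond r}=\lim_{n_r}\cdots\lim_{n_1}\,e_{n_1}*\cdots*e_{n_r}.$$
Each $n_i$ tends to infinity while $n_{i+1},\ldots,n_r$ are held fixed, so only the terms with $n_1>\cdots>n_r$ affect the limit. For these terms (B) gives
$$\langle e_{n_1}*\cdots*e_{n_r},\omega\rangle=\frac{\omega(g_{n_1}\cdots g_{n_r})}{\omega(g_{n_1})\cdots\omega(g_{n_r})}=1.$$
Thus $1=\langle\Phi^{\Diamond r},\omega\rangle\leq\|\Phi^{\Diamond r}\|\leq\|\Phi\|^r\leq1$.
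\end{proof}

We can now prove the main theorem. Case (ii) is \cite[Theorem 6.5]{W}.

\begin{theorem}\label{main}
Suppose that either
\begin{enumerate}
\item[\rm(i)] $\omega$ is the symmetric weight $\exp D$ on $\F_3$, and $\Phi$ is a weak*-accumulation point of $(\widetilde\delta_{g_n})$, with $g_n$ as in Section \ref{sec:disp}; or
\item[\rm(ii)] $\omega$ is White's weight $\exp(|\cdot|_X)$ on $\F_3$, and $\Phi$ is a weak*-accumulation point of $(\widetilde\delta_{h_n})$, where $h_n=a^{5^{2n}}b^{5^{2n}}$.
\end{enumerate}
Then
$$\Phi\in\rad(\ell^1(\F_3,\omega)^{**},\Box)\qquad\text{and}\qquad\Phi\notin\rad(\ell^1(\F_3,\omega)^{**},\Diamond).$$
\end{theorem}

\begin{proof}
In both cases the lengths of the chosen elements tend to infinity, and (A) and (B) hold by Proposition \ref{disp} or Proposition \ref{white}. By Proposition \ref{box}, the left ideal $\A^{**}\Box\Phi$ has square zero, so it lies in $\rad(\A^{**},\Box)$; and it contains $\Phi$. By Proposition \ref{diamond}, $\Phi$ is not quasi-nilpotent for $\Diamond$, so it does not lie in $\rad(\A^{**},\Diamond)$.
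\end{proof}

\begin{remark}
In case (i), $\A$ is a Banach *-algebra under $f^*(t)=\overline{f(t^{-1})}$, and neither radical contains the other. Indeed, $(Tf)(t)=f(t^{-1})$ defines an isometric anti-automorphism of $\A$ of order two, and $T^{**}(\Phi_1\Box\Phi_2)=T^{**}\Phi_2\Diamond T^{**}\Phi_1$ for all $\Phi_1,\Phi_2\in\A^{**}$. So $T^{**}$ interchanges the two radicals.

The proof of case (i) uses only that the group acts on $\Z$ by permutations of bounded displacement, among which are all the finitely supported ones. It therefore also gives symmetric examples on every non-abelian free group, and on the locally finite group of finitely supported permutations of $\Z$.
\end{remark}

\end{document}
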